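# A short proof of the Irving–Koch differentiability theorems for convex functionals with $(p,q)$-growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Irving and Koch proved that relaxed minimisers of convex $(p,q)$-growth functionals with Neumann data have higher integrability and fractional differentiability on Lipschitz domains. They also obtained improved differentiability in the interior and, for radial integrands, up to a $C^{1,1}$ boundary. We derive all three theorems from one convexity inequality. Used for a single translation, it gives the first. Added over two opposite translations, it gives the second. Averaged against a reflected mollifier, it gives the third.

## 1. Results

### Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain. Let $1<p\le q<\infty$, $0<\alpha\le1$ and $\mu,\nu,\Lambda>0$. Write
$$\langle z\rangle=1+|z|,\qquad V(z)=(\mu^2+|z|^2)^{(p-2)/4}z,\qquad \Delta_hw(x)=w(x+h)-w(x).$$
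The integrand $F:\Omega\times\mathbb R^{m\times n}\to\mathbb R$ is measurable in $x$ and $C^1$ in $z$, with $a=\partial_zF$. The hypotheses are:

- **(H1)** $F(x,z')-F(x,z)-a(x,z)\cdot(z'-z)\ge\nu|V(z')-V(z)|^2$;
- **(H2)** $|F(x,z)|\le\Lambda\langle z\rangle^q$;
- **(H3)** $|F(x,z)-F(y,z)|\le\Lambda|x-y|^\alpha\langle z\rangle^q$;
- **(H4)** $|a(x,z)-a(y,z)|\le\Lambda|x-y|^\alpha\langle z\rangle^{q-1}$.

We consider $\mathcal F(v)=\int_\Omega F(x,Dv)\,dx-\ell(v)$ on a class $Y$, with space of test functions $Y_0$.

- *Neumann problem.* Here $Y=Y_0=W^{1,q}(\Omega)$, and $\ell(v)=f(v)-g(v|_{\partial\Omega})$ vanishes on constants. Minimisers are normalised to have mean zero.
- *Dirichlet problem.* Here $Y_0=W^{1,q}_0(\Omega)$, $Y=g_D+Y_0$ with $g_D\in W^{1,q}(\Omega)$, and $\ell=f$.

As the problem is posed in $W^{1,p}$, we assume $|\ell(\psi)|\le\|\ell\|\,\|D\psi\|_p$ on $Y_0$. This is automatic in Theorems A and B(ii). A *relaxed minimiser* is a minimiser of
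$$\overline{\mathcal F}(v)=\inf\{\liminf_j\mathcal F(v_j):\ v_j\in Y,\ v_j\rightharpoonup v\text{ in }W^{1,p}\}.$$

Besov spaces are written $B^{s,r}_\rho$, as in [IK]. For $0<s\le1$, the norm of $B^{s,r}_\infty(\Omega)$ is
$$\|w\|_r+\sup_h|h|^{-s}\|\Delta_hw\|_{L^r(\Omega\cap(\Omega-h))}.$$
Thus $B^{1,2}_\infty$ means $W^{1,2}$. For $0<\beta\le1$, the condition $f\in B^{\beta-1,r'}_\infty(\Omega)$ means
$$|f(\psi)|\le\|f\|\,\|\psi\|_r^{\beta}\,\|\psi\|_{W^{1,r}}^{1-\beta}\qquad(\psi\in Y_0).\tag{1}$$
This is the usual definition by real interpolation, with $f$ acting on the test functions of the problem. It includes the convention $B^{0,r'}_\infty=L^{r'}$ of [IK].

Below, $\|f\|$ and $\|g\|$ are the norms in the assumed spaces. Constants $C,\gamma$ depend only on $\Omega$, the dimensions, the exponents and $\mu,\nu,\Lambda$.

**Theorem A** ([IK, Theorem 1.2]). *Assume (H1)–(H3) and $q<\frac{n+\alpha}np$. Let $f\in B^{\alpha-1,q'}_\infty(\Omega)$ and $g\in W^{\alpha-1/q',q'}(\partial\Omega)$. If $u$ is a relaxed minimiser of the Neumann problem, then for every $1\le r<\frac{np}{n-\alpha}$,*
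$$\|1_\Omega V(Du)\|_{B^{\alpha/2,2}_\infty(\mathbb R^n)}+\|u\|_{W^{1,r}(\Omega)}\le C(1+\|f\|+\|g\|)^\gamma.$$
*In particular, $u\in W^{1,q}(\Omega)$.*

**Theorem B** ([IK, Theorems 1.3 and 1.5]). *Assume (H1), (H2) and (H4). Let $\beta\in[\alpha,2]$, $f\in B^{\beta-1,p'}_\infty(\Omega)$, and*
$$\delta=\min\Big\{\alpha,\ \frac\beta2\min\{2,p'\}\Big\}.$$
*In the exceptional case $\alpha=1$, $p>2$, $\beta=2/p'$, assume $f\in B_1^{\beta-1,p'}(\Omega)$. Let $u$ be a relaxed minimiser of either problem. Suppose that $q<\frac{n+\alpha}np$, or that $u\in W^{1,q}(\Omega)$ and $q<\frac{np}{n-\alpha}$.*

*(i) Then $V(Du)\in B^{\delta,2}_{\infty,\mathrm{loc}}(\Omega)$.*

*(ii) If moreover $\Omega$ is $C^{1,1}$, $F=F_0(x,|z|)$, and the boundary datum is zero, then*
$$\|V(Du)\|_{B^{\delta,2}_\infty(\Omega)}\le C(1+\|f\|+\|Du\|_q)^\gamma.$$
*The term $\|Du\|_q$ can be omitted when $q<\frac{n+\alpha}np$.*

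### Previous work and what is new

For standard growth, results of this kind go back to Simon [Si] and Savaré [Sa]. Sharpness is discussed in [BS, W]. For $(p,q)$-growth, interior higher integrability is due to Esposito, Leonetti and Mingione [ELM], and the Dirichlet analogue of Theorem A is due to Koch [K]. Theorems A and B are due to Irving and Koch, and I know of no other proof in this generality. The recent preprint [ST, §4.2] studies the fine Besov index of the source when $\alpha=1$.

The contribution here is the proof, which uses no lemma from these papers.

- **Theorem A.** The proof in [IK] builds on [K] and extends both the integrand and the solution beyond $\Omega$. We instead keep the energy of the boundary strip lost under translation. This one term controls both the Neumann datum and the zero extension of $V(Du)$.
- **Theorem B(i).** The proof in [IK] runs a doubly nested iteration separately in three cases, and then passes to the limit over infinitely many steps. We obtain the final exponent by one absorption, $X\lesssim X^{1/2}$. The integrability needed comes from repeating the same estimate finitely often.
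- **Theorem B(ii).** The proof in [IK] uses smoothing operators, Whitney–Besicovitch coverings, additivity of the relaxed functional, flattening, Besov bounds for reflections, and a separate proof that the normal derivative vanishes. We replace these by the observation that a reflected mollifier is almost symmetric.

Several ideas are borrowed. Localised inward translations come from [Sa], regularisation followed by absorption from [ELM], and second differences of a reflected solution from [ELS, IK]. Keeping the strip is a finite-difference form of Rellich's identity. Section 4 uses Marchaud's doubling trick, and reflected radial kernels go back at least to Grüter and Jost [GJ].

The other results of [IK], including its $\varepsilon$-regularity theorem and its Theorem 1.6, are not treated here.

### Comparison with the printed statements

1. The exponent $1+\alpha/2$ for $V(Du)$ in [IK, Theorem 1.2] is a misprint for $\alpha/2$. The estimates there also contain the energy of $u$, which we do not need.

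2. In [IK], (H1) is written as convexity of $F-\nu|V|^2$ and is used through the inequality above, which is the hypothesis of [K]. The first form implies the second, with a different $\nu$, when $p>18/17$. For smaller $p$ the function $|V|^2$ is not strongly convex, and the second form is the intended one.

3. Theorem 1.3 of [IK] assumes $B_1^{\beta-1,p'}$ throughout its second assertion, so B(i) is slightly stronger. Theorem 1.5 is printed with $B_\infty^{\beta-1,p'}$, although its proof uses $B_1^{\beta-1,p'}$. In the exceptional case $B_\infty$ does not suffice. On the unit ball of $\mathbb R^3$, take $F=|z|^2/2+|z|^p/p$ and $u=1-|x|^{1-1/p}$. Then
$$f=c_1|x|^{-1-1/p'}+c_2|x|^{-1-1/p}\in B^{1-2/p,p'}_\infty.$$
But $|V(Du)|\simeq|x|^{-1/2}$ is not in $L^6$, so $V(Du)\notin W^{1,2}$.

## 2. Preliminaries

Subtracting $F(x,0)$, we assume $F(x,0)=0$. Then (H4) implies (H3). Convexity, (H1) and (H2) give
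$$|a(x,z)|\le C\langle z\rangle^{q-1},\qquad F(x,z)\ge\tfrac\nu2|V(z)|^2-C.\tag{2}$$
We use the elementary equivalences
$$1+|V(z)|^2\simeq\langle z\rangle^p,\qquad |V(z')-V(z)|\simeq(1+|z|+|z'|)^{\frac{p-2}2}|z'-z|.\tag{3}$$

We also use the standard Sobolev embedding, trace and interpolation theorems [BL, Gr, T]. In particular, on $\mathbb R^n$ or a bounded Lipschitz domain,
$$\|w\|_r\le C\|w\|_2^{1-\vartheta}\|w\|_{B^{s,2}_\infty}^{\vartheta}\qquad\text{if }\ \vartheta=\frac ns\Big(\frac12-\frac1r\Big)\in[0,1).\tag{4}$$
Extension by zero is bounded from $B^{s,r}_\rho(\Omega)$ to $B^{s,r}_\rho(\mathbb R^n)$ when $0<s<1/r$ [T].

**The basic inequality.** Suppose that $v\in W^{1,q}$ solves
$$\int_\Omega a(x,Dv)\cdot D\psi=\ell(\psi)\qquad(\psi\in Y_0).\tag{5}$$
Put
$$z=Dv,\qquad W=V(z),\qquad G(x,y)=F(x,z(y))-F(x,z(x)).$$
Then (H1) reads
$$\nu|W(y)-W(x)|^2\le G(x,y)-a(x,z(x))\cdot(z(y)-z(x)).\tag{6}$$
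Take $y=x+h$, multiply by a smooth $\eta\ge0$, and integrate. If $\eta\Delta_hv$ is a test function, (5) gives
$$\nu\int_\Omega\eta|\Delta_hW|^2\le\int_\Omega\eta(x)G(x,x+h)\,dx+\int_\Omega a(x,z)\cdot(\Delta_hv\otimes D\eta)-\ell(\eta\Delta_hv).\tag{7}$$

**Approximation.** For $0<\varepsilon\le1$, the integrand $F+\varepsilon|z|^q$ satisfies the same hypotheses as $F$, uniformly in $\varepsilon$. By the direct method, its functional $\mathcal F_\varepsilon$ has a minimiser $v_\varepsilon\in Y$, which solves the corresponding equation (5).

**Lemma 1.** *Assume (H1) and (H2), and let $u$ be a relaxed minimiser. Then $V(Dv_\varepsilon)\to V(Du)$ in $L^2$. If $u\in W^{1,q}$, then $u$ solves (5). If $0\in Y$, then $\|Du\|_p^p\le C(1+\|\ell\|^{p'})$.*

*Proof.* Let $I=\inf_Y\mathcal F$, which is finite by (2). By definition, $\overline{\mathcal F}(u)=I$. For $w\in Y$, (H1) and the equation for $v_\varepsilon$ give
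$$\nu\|V(Dw)-V(Dv_\varepsilon)\|_2^2\le\mathcal F_\varepsilon(w)-\mathcal F_\varepsilon(v_\varepsilon)\le\mathcal F(w)-I+\varepsilon\|Dw\|_q^q.$$
Hence $V(Dv_\varepsilon)$ is Cauchy in $L^2$, and its limit $W_0$ satisfies $\nu\|V(Dw)-W_0\|_2^2\le\mathcal F(w)-I$.

Since $V^{-1}$ acts continuously from $L^2$ to $L^p$, we have $Dw\to V^{-1}(W_0)$ in $L^p$ as $\mathcal F(w)\to I$. The map $u$ is a weak limit of maps with energy as close to $I$ as we please, and closed balls are weakly closed. So $Du=V^{-1}(W_0)$.

Weak lower semicontinuity gives $\mathcal F(u)\le I$. If $u\in W^{1,q}$, it therefore minimises $\mathcal F$ on $Y$ and solves (5). If $0\in Y$, then $\mathcal F(u)\le0$, and (2) gives the bound. ∎

## 3. One translation: proof of Theorem A

Put $\tau=1/p-1/q$. The assumption on $q$ implies $n\tau<\alpha/p$.

By (1), $f$ is bounded for the norm of $(L^q,W^{1,q})_{1-\alpha,1}=B_1^{1-\alpha,q}$, or of $L^q$ if $\alpha=1$. Since $n\tau<\alpha$, the space $W^{1,p}(\Omega)$ embeds in this space, and its traces embed in $W^{1/q'-\alpha,q}(\partial\Omega)$. Thus $\|\ell\|\le C(\|f\|+\|g\|)$.

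In this section $A\lesssim B$ means $A\le CK^\gamma B$, where $K=1+\|f\|+\|g\|+\|Du\|_p$. By Lemma 1, $K$ is polynomially bounded by the data.

Take $\varepsilon$ so small that $\|V(Dv_\varepsilon)-V(Du)\|_2\le1$. Write $v$ for $v_\varepsilon$ and $F$ for $F+\varepsilon|z|^q$. Extend $z=Dv$ and $W=V(z)$ by zero, and put
$$Q=1+\int_\Omega|z|^q<\infty.$$

**Step 1: translation.** Cover $\overline\Omega$ by finitely many balls in whose doubles $\Omega$ is the region above a Lipschitz graph, in suitable coordinates. The graph may miss the ball. Let $\phi$ belong to a subordinate smooth partition of unity, and put $\eta=\phi^2$.

Let $h$ be a small vector in a narrow open cone around the upward direction. Put
$$t=|h|,\qquad S=\Omega\setminus(\Omega+h),\qquad\psi=\eta\Delta_hv.$$
Then $|S|\lesssim t$. For $x\in\Omega\cap\operatorname{supp}\phi$ the segment $[x,x+h]$ lies in $\Omega$. So $\psi$ is a test function, and
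$$\|\Delta_hv\|_{L^q(\Omega\cap\operatorname{supp}\phi)}\le tQ^{1/q},\qquad\|\psi\|_{W^{1,q}}\lesssim Q^{1/q}.$$
Hence the middle term on the right of (7) is $\lesssim tQ$, and $|f(\psi)|\lesssim t^\alpha Q$ by (1).

Since $F(x,0)=0$, a change of variables and (H2), (H3) give
$$\int_\Omega\eta(x)F(x,z(x+h))\,dx=\int_{\Omega\setminus S}\eta(y-h)F(y-h,z(y))\,dy\le\int_{\Omega\setminus S}\eta F(y,z)\,dy+Ct^\alpha Q.$$
So the first term on the right of (7) is at most $Ct^\alpha Q-\int_S\eta F(y,z)$. By (2),
$$E:=\int_\Omega\eta|\Delta_hW|^2+\int_S\eta|W|^2\lesssim t^\alpha Q+|g(\psi)|.\tag{8}$$

**Step 2: the strip controls $g$.** Put $X=Q+t^{-\alpha}E$. For $\xi\in\partial\Omega$ we have $\psi(\xi)=\eta(\xi)\int_0^1z(\xi+rh)h\,dr$. Near $\operatorname{supp}\phi$, the map $(\xi,r)\mapsto\xi+rh$ parametrises $S$ with Jacobian comparable to $t$. Therefore
$$\int_{\partial\Omega}|\psi|^p\lesssim t^{p-1}\int_S(\eta+t)|z|^p\lesssim t^{p-1+\alpha}X.$$

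Let $s=1/p'+\alpha/p\in[\alpha,1]$. Since $s-1/q'=\alpha/p-\tau>(n-1)\tau$, the space $L^p(\partial\Omega)$ embeds in $W^{1/q'-s,q}(\partial\Omega)$. Together with the trace theorem, this gives
$$\|\psi\|_{W^{1/q'-s,q}(\partial\Omega)}\lesssim t^sX^{1/p},\qquad\|\psi\|_{W^{1/q',q}(\partial\Omega)}\lesssim X^{1/p}.$$
Interpolating with weight $\alpha/s$ on the first bound, we get
$$|g(\psi)|\lesssim\|\psi\|_{W^{1/q'-\alpha,q}(\partial\Omega)}\lesssim t^\alpha X^{1/p}.$$
Now (8) gives $X\lesssim Q+X^{1/p}$, so $E\lesssim t^\alpha Q$.

**Step 3: absorption.** If $x\notin\Omega$ and $x+h\in\Omega$, then $x+h\in S$. Hence
$$\int_{\mathbb R^n}|\Delta_h(\phi W)|^2\lesssim E+t^2\|W\|_2^2\lesssim|h|^\alpha Q.$$
Every $h\in\mathbb R^n$ is a difference of two vectors of the cone of length at most $C|h|$. So the final bound holds for all small $h$, and it is trivial for the others. Summing over $\phi$ and using (4),
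$$\|W\|^2_{B^{\alpha/2,2}_\infty(\mathbb R^n)}\lesssim Q\lesssim1+\int|W|^{2q/p}\lesssim1+\|W\|_{B^{\alpha/2,2}_\infty(\mathbb R^n)}^{2\kappa},\qquad\kappa=\frac{n(q-p)}{\alpha p}<1.$$
All these quantities are finite, so they are $\lesssim1$. Let $\varepsilon\to0$ by Lemma 1. The $W^{1,r}$ bound follows from (3), (4) and Poincaré's inequality. ∎

The same argument supplies the starting point for Theorem B.

**Lemma 2.** *Assume (H1)–(H3), $q<\frac{n+\alpha}np$ and $f\in B^{\alpha-1,p'}_\infty(\Omega)$. Then a relaxed minimiser $u$ lies in $W^{1,q}_{\rm loc}(\Omega)$ and solves (5) for compactly supported $\psi$. If the boundary datum is zero, then $\|Du\|_q\le C(1+\|f\|)^\gamma$.*

*Proof.* By (1), $f\in B_\infty^{\alpha-1,q'}$. Zero Neumann data are covered by Theorem A. For zero Dirichlet data, extend $v$ by zero and take $h$ in the opposite cone. Then $\psi\in W_0^{1,q}$, and the estimates of Steps 1 and 3 are unchanged.

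For the local claim, let $B_{2R}\Subset\Omega$ and $R\le r<s\le2R$. Put $Q(s)=1+\int_{B_s}|z|^q$. Take a cut-off $\phi$ between $B_r$ and $B_{(r+s)/2}$, and $|h|<(s-r)/2$. Step 1 now involves only $B_s$, and $g(\psi)=0$. Applying Step 3 to $\phi W$ gives
$$Q(r)\lesssim(s-r)^{-\gamma}Q(s)^\kappa.$$
Iterate along $r_j=(2-2^{-j})R$. Since $Q(2R)<\infty$ and $\sum j\kappa^j<\infty$, this bounds $Q(R)$ independently of $\varepsilon$. The fields $a(x,Dv_\varepsilon)+\varepsilon q|Dv_\varepsilon|^{q-2}Dv_\varepsilon$ are then bounded in $L^{q'}_{\rm loc}$ and converge in measure to $a(x,Du)$. So the equation passes to the limit. ∎

## 4. Two translations: proof of Theorem B

Under either hypothesis of Theorem B we have $q<np/(n-\alpha)$. By Lemmas 1 and 2, $u$ is a $W^{1,q}$ solution of (5), locally in case (i). We treat the two cases together.

- In case (i), take $\phi\in C_c^\infty(\Omega)$ with $0\le\phi\le1$, and a neighbourhood $U\Subset\Omega$ of its support. Constants may depend on $\phi$ and $U$.
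- In case (ii), take $\phi\equiv1$. Let $x^*$ be the reflection of $x$ through its nearest boundary point. This is a bi-Lipschitz involution near $\partial\Omega$ (see Section 5). Extend $u$ to a $W^{1,q}$ map on a neighbourhood $U$ of $\overline\Omega$ by $u(x^*)=u(x)$ in the Neumann problem, and by $u(x^*)=-u(x)$ in the Dirichlet problem.

Put $z=Du$, $W=V(z)$, $\eta=\phi^2$, and
$$\Gamma(x,y)=(1+|z(x)|+|z(y)|)^{q-1}|z(y)-z(x)|.$$
The sum $G(x,y)+G(y,x)$ is the increment of $F(x,\cdot)-F(y,\cdot)$ from $z(x)$ to $z(y)$. So for $x,y\in\Omega$, (2) and (H4) give
$$|G(x,y)|\le C\Gamma(x,y),\qquad|G(x,y)+G(y,x)|\le C|x-y|^\alpha\Gamma(x,y).\tag{9}$$
This cancellation is the source of the improvement.

Let $L_h=\Delta_h+\Delta_{-h}$. We shall use
$$L_hu=\int_0^1(\Delta_{sh}z-\Delta_{-sh}z)h\,ds,\qquad|D\eta|\le C\phi,\qquad|\Delta_h\eta|\le C(|h|\phi+|h|^2).\tag{10}$$
Let $U_t$ be the $t$-neighbourhood of $\Omega\cap\operatorname{supp}\phi$, and fix a small $t_0\le1$ with $U_{2t_0}\subset U$. For $t\le t_0$ define, with suprema over $|h|\le t$,
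$$M(t)=\sup\int_{U_t}\phi^2|\Delta_hW|^2,\qquad T(t)=\sup\int_{U_t}\phi(x)\Gamma(x,x+h)\,dx,\qquad N(t)=\sup\|\phi\Delta_hz\|_{L^p(U_t)}.$$

**Proposition 3.** *Let $1\le\theta\le2\delta/\alpha$, and suppose that $K=1+\|f\|+\|z\|_{L^{p+\theta(q-p)}(U)}$ is finite. Then $M(t)\le CK^\gamma t^{\alpha\theta}$ for $t\le t_0$.*

*Proof of Theorem B from Proposition 3.* The hypothesis holds for $\theta=1$. Since $q<np/(n-\alpha)$, there is $c>1$ with $c(q-p)<\alpha p/(n-\alpha)$.

Suppose the hypothesis holds for some $\theta<2\delta/\alpha$, for every $U$ in case (i). Then $W\in B^{\alpha\theta/2,2}_\infty$ on $\Omega$, locally in case (i). By (3) and (4), $z\in L^r$ for all $r<np/(n-\alpha\theta)$. Since
$$\frac{np}{n-\alpha\theta}=p+\theta\frac{\alpha p}{n-\alpha\theta}>p+c\theta(q-p),$$
the hypothesis holds for $\min\{c\theta,2\delta/\alpha\}$. After finitely many steps we reach $\theta=2\delta/\alpha$, and so $M(t)\le CK^\gamma t^{2\delta}$. Each step has polynomial bounds. Lemma 2 gives the last assertion of (ii). ∎

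From now on, $\lesssim$ allows a factor $CK^\gamma$, with $K$ as in Proposition 3. The equation enters only through the next lemma.

**Lemma 4.** *For $t\le t_0/3$ there is a test function*
$$\psi=\int\eta L_hu\,d\pi(h)+b,\qquad\|b\|_p+t\|Db\|_p\lesssim t^2,$$
*with $\pi$ a positive measure of mass at most $1$ on $\{|h|\le t\}$, such that*
$$M(t/4)\lesssim t^\alpha T(3t)+t^2+|f(\psi)|.$$

*Proof in case (i).* Choose $h$ realising at least half of $M(t/4)$, and let $\psi=\eta L_hu$. Add (7) for $h$ and $-h$, and substitute $x\mapsto x+h$ in the integral of $\eta(x)G(x,x-h)$. This gives
$$\begin{aligned}\nu\int\eta|\Delta_hW|^2\le{}&\int\eta\,[G(x,x+h)+G(x+h,x)]+\int\Delta_h\eta\;G(x+h,x)\\&+\int a(x,z)\cdot(L_hu\otimes D\eta)-f(\psi).\end{aligned}$$
By (2), (9) and (10), the three integrals on the right are $\lesssim t^\alpha T(t)$, $tT(t)+t^2$ and $tT(t)$, respectively. ∎

Case (ii) is proved in Section 5.

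*Proof of Proposition 3.* Put $\sigma=\alpha\theta\le2$ and $\lambda=\sigma/\min\{2,p'\}\le\beta$. Then $\sigma-\lambda=\sigma/\max\{2,p\}\le1$. Fix a small $\varepsilon>0$ and set
$$X=1+\sup_{\varepsilon\le t\le t_0}t^{-\sigma}M(t)<\infty.$$

Write $w=1+|z|+|z(\cdot+h)|$. By (3), the bound $|\Delta_hW|\lesssim w^{p/2}$ and $\theta\le2$,
$$\phi\,\Gamma(x,x+h)\lesssim\phi|\Delta_hW|\,w^{q-p/2}\lesssim\big(\phi^2|\Delta_hW|^2\big)^{1-1/\theta}\big(w^{p+\theta(q-p)}\big)^{1/\theta}.$$
Hölder's inequality gives $T\lesssim M^{1-1/\theta}$.

Also $N\lesssim M^{1/\max\{2,p\}}$. For $p\ge2$ this follows from $|\Delta_hz|^p\lesssim|\Delta_hW|^2$. For $p<2$ it follows from $|\Delta_hz|\lesssim w^{1-p/2}|\Delta_hW|$ and Hölder's inequality. Thus, for $\varepsilon\le t\le t_0$,
$$t^\alpha T(t)\lesssim X^{1/2}t^\sigma,\qquad N(t)+t\lesssim X^{1/2}t^{\sigma-\lambda}.\tag{11}$$

We claim that, for $\varepsilon\le t\le t_0/3$, the test function of Lemma 4 satisfies
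$$|f(\psi)|\lesssim X^{1/2}t^\sigma.\tag{12}$$
Granting this, Lemma 4 at scale $4t$ gives $M(t)\lesssim X^{1/2}t^\sigma$ for $\varepsilon\le t\le t_0/12$. For larger $t$ this is trivial. Hence $X\lesssim X^{1/2}$, so $X\lesssim1$ independently of $\varepsilon$. It remains to prove (12).

*The case $\lambda\le1$.* By (10), $\|\psi\|_p+t\|D\psi\|_p\lesssim t(N(t)+t)$. Since $f\in B^{\lambda-1,p'}_\infty$, (1) gives $|f(\psi)|\lesssim t^\lambda(N(t)+t)$. Now use (11).

*The case $\lambda>1$.* Here $p>2$ and $\lambda-1\le1-2/p<1/p'$. So the zero extension of $f$ belongs to $B^{\lambda-1,p'}_\infty(\mathbb R^n)$. If $\sigma=2$, it belongs to $B^{\lambda-1,p'}_1(\mathbb R^n)$, because either $\beta>\lambda$ or we are in the exceptional case. Put
$$\omega(t)=\sup_{|h|\le t}\|\Delta_hf\|_{p'}+t\|f\|_{p'},\qquad J(t)=\sup_{|h|\le t}\Big|\int\eta f\cdot L_hu\Big|.$$
For $|h|\le t$, (10) gives
$$|\Delta_h(\eta f)|\lesssim\phi|\Delta_hf|+(t\phi+t^2)|f(\cdot+h)|,\qquad\|\phi L_hu\|_{L^p(U_t)}\le2tN(t).$$
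Also $\|L_hu\|_{L^p(U_t)}\lesssim t$. Therefore
$$\Big|\int L_h(\eta f)\cdot L_hu\Big|\lesssim t\,\omega(t)(N(t)+t).$$

The operator $L_h$ is symmetric, and $4L_h=L_{2h}-L_h^2$. With (11), this yields
$$J(t)-\tfrac14J(2t)\lesssim X^{1/2}t^\sigma\,t^{1-\lambda}\omega(t)\qquad(\varepsilon\le t\le t_0/2).$$
Apply this at $t,2t,4t,\dots$ and use $J(t_0)\lesssim1$ to get
$$J(t)\lesssim t^2+X^{1/2}t^\sigma\sum_{i\ge0:\ 2^it\le t_0}2^{(\sigma-2)i}\,(2^it)^{1-\lambda}\omega(2^it).$$
The sum is bounded by the $B^{\lambda-1,p'}_\infty$ norm of $f$ if $\sigma<2$, and by its $B_1^{\lambda-1,p'}$ norm if $\sigma=2$, up to a constant. Since $|f(\psi)|\le J(t)+\|f\|_{p'}\|b\|_p$, this proves (12). ∎

## 5. The reflected mollifier: Lemma 4 in case (ii)

**Geometry.** Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. As $\Omega$ is $C^{1,1}$, so is $d$ near $\partial\Omega$ [DZ]. There the reflection $\mathcal R(x)=x^*=x-2d(x)\nabla d(x)$ is a Lipschitz involution, and almost everywhere
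$$D\mathcal R=P+O(|d|),\qquad j:=|\det D\mathcal R|=1+O(|d|).\tag{13}$$
Here $P=I-2\nabla d\otimes\nabla d$ is orthogonal and Lipschitz.

Let $S=\{0<d<t\}$. For $y\in S$ we have $z(y^*)=\pm z(y)D\mathcal R(y^*)$. Since $F$ is radial, (2) and (13) give
$$|G(x,y^*)-G(x,y)|\lesssim t\langle z(y)\rangle^q.\tag{14}$$

Let $\rho(h)=t^{-n}\chi(|h|^2/t^2)$ be a standard mollifier, positive exactly on $\{|h|<t\}$. For $x,y\in S$ put
$$k(x,y)=\rho(x-y^*),\qquad e(x,y)=t^{-n}1_{\{|x-y|<3t\}},$$
and let both vanish outside $S\times S$. Then $k\lesssim e$ and $\int e(x,y)\,dy\lesssim1$. Where $e\ne0$, Taylor's formula gives
$$\begin{aligned}|x-y^*|^2&=|x-y|^2+4d(y)\big(d(y)+\nabla d(y)\cdot(x-y)\big)\\&=|x-y|^2+4d(x)d(y)+O(t^3).\end{aligned}$$
The main term is symmetric in $x$ and $y$. Hence
$$|k(x,y)-k(y,x)|\lesssim t\,e(x,y).\tag{15}$$

**The test function.** Take
$$\psi=\rho*u-u+b=\tfrac12\int\rho(h)L_hu\,dh+b.$$
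In the Neumann problem let $b=0$.

In the Dirichlet problem, $u_1=1_\Omega u$ and $u_2=u-u_1$ both lie in $W^{1,q}(U)$. Let
$$b=-\rho*u_2-(\rho*u_1)\circ\mathcal R$$
near $\partial\Omega$. It vanishes where $d\ge t$, and we extend it by zero to the rest of $\Omega$. The function $\rho*u+b=\rho*u_1-(\rho*u_1)\circ\mathcal R$ vanishes on $\partial\Omega$, so $\psi$ is a test function. For $x\in S$, a change of variables gives
$$b(x)=\int_Su(y)\big[k(x,y)j(y)-k(y,x)\big]dy,$$
$$Db(x)=\int_Sz(y)\big[k(x,y)j(y)D\mathcal R(y^*)-k(y,x)D\mathcal R(x)\big]dy.$$
Both brackets are $O(te)$, by (13) and (15). Thus
$$\|Db\|_r\lesssim t\|z\|_{L^r(S)}\quad(r=p,q),\qquad\|b\|_p\lesssim t\|u\|_{L^p(S)}\lesssim t^2.$$
The last step is Poincaré's inequality in the strip. So $b$ obeys the bounds required in Lemma 4.

**The estimate.** Put
$$E=\int_\Omega\int_{\mathbb R^n}\rho(x-y)|W(y)-W(x)|^2\,dy\,dx,\qquad Z=\int_S\langle z\rangle^q.$$
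Multiply (6) by $\rho(x-y)$, integrate, and use (5) with $D\psi=\rho*z-z+Db$. Since $|\int_Sa(x,z)\cdot Db|\le CtZ$, we obtain
$$\nu E\le\iint_{\Omega\times\Omega}\rho(x-y)G(x,y)+\iint_{S\times S}k(x,y)j(y)G(x,y^*)+CtZ+|f(\psi)|.$$
By (13)–(15), the second integrand can be replaced by $\frac12(k(x,y)+k(y,x))G(x,y)$ at a cost $\lesssim tZ$. Both kernels are then symmetric and bounded by $Ct^{-n}1_{\{|x-y|<3t\}}$. Symmetrising $G$ and using (9) gives
$$E\lesssim t^\alpha T(3t)+tZ+|f(\psi)|.\tag{16}$$

To bound $Z$, take a fixed finite smooth partition of unity near $\partial\Omega$ with small supports. For each member $\zeta$ there is a unit vector $\xi$ with $\xi\cdot\nabla d\ge1/2$ near $\operatorname{supp}\zeta$. With $h=2t\xi$, the set $(\Omega+h)\cap\operatorname{supp}\zeta$ lies in $\Omega\setminus S$. So
$$\int_S\zeta\langle z\rangle^q\le-\int_\Omega\Delta_h\big(\zeta\langle z\rangle^q\big)\lesssim T(2t)+t.$$
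Summing over $\zeta$ gives $tZ\lesssim t^\alpha T(3t)+t^2$.

Finally, let $x\in U_{t/4}$ and $|h|\le t/4$. The set $\Omega\cap B_{t/2}(x)$ has measure comparable to $t^n$. Its points lie within $3t/4$ of both $x$ and $x+h$, and $\rho\simeq t^{-n}$ at such distances. Averaging the triangle inequality over this set gives
$$|\Delta_hW(x)|^2\lesssim\sum_{x'\in\{x,\,x+h\}}\int_\Omega\rho(y-x')|W(x')-W(y)|^2\,dy.$$
Integration in $x$ yields $M(t/4)\lesssim E$. With (16), this proves Lemma 4 and completes the proof of Theorem B. ∎

**Remark.** The argument also bypasses two steps of [IK] that do not hold as written.

- Section 4.1 there bounds $|g(\phi\Delta_hv)|$ by $C|h|^\alpha\|Dv\|_q$ for every $v\in W^{1,q}$. For $\alpha>1/q'$ this fails on a flat boundary, with $g=1$, $h=te_n$ and $v=\min\{x_n,t\}$. The strip term in (8) supplies the missing control.
- Flattening the boundary does not in general preserve radial structure. Nor does it preserve (H4) when $F$ is only $C^1$ in $z$. Section 5 works in the original coordinates.
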